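\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\bv}{{\bf v}}
\newcommand{\scrp}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp linear bounds and a circle law \\
       for the roots of spanning-forest polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_G(q)$ be the polynomial obtained by keeping only the forests
in the subgraph expansion of the chromatic polynomial.
It is equivalent to the $q \to 0$ Potts model,
and to the Tutte polynomial on the line $y=1$.
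We prove that if $G$ has second-largest degree $\Delta$,
then $f_G$ has no real roots above $\Delta$;
and that if $G$ is also simple, then all its complex roots lie in the disc
$|q| \le \Delta + O(\Delta^{7/9})$.
Both results hold throughout the real antiferromagnetic regime.
The first is best possible.
The second is asymptotically attained by {\em every}\/ connected regular graph:
as $\Delta \to \infty$, the roots divided by $\Delta$
become distributed on the unit circle with density $(1+\cos\theta)/2\pi$.
Sokal's conjecture that $\Delta$ also bounds the real parts of the
chromatic roots is not settled here;
we show that it fails, even on the real axis,
if precoloured vertices are allowed.
\end{abstract}

\bigskip
\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05C31 (Primary); 05C05, 05C15, 30C15, 82B20 (Secondary).

\section{Introduction}

A basic problem about the chromatic polynomial $P_G(q)$
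is to decide how far from the origin its roots can lie.
In the Yang--Lee picture, this amounts to asking
how large $q$ must be for the $q$-state Potts antiferromagnet
to be free of phase transitions \cite{Sokal_survey}.
The order of magnitude is known:

\begin{theorem}[Sokal \cite{Sokal_bounds}]
\label{thm_sokal}
There is a constant $K<8$ such that the chromatic roots
of every loopless graph of maximum degree $\Delta$ satisfy $|q| \le K\Delta$.
If $\Delta$ is instead the second-largest degree,
they satisfy $|q| \le K\Delta+1$.
\end{theorem}

\noindent
For maximum degree the constant has been lowered to $6.91$ \cite{FP},
then to $5.94$ \cite{JPR} and to $4.25$ \cite{BR}.
For series-parallel graphs, Royle and Sokal \cite{RS} obtained the disc
$|q-1| < (\Lambda-1)/\log 2$, where the maxmaxflow $\Lambda$
is at most the second-largest degree.
They also showed that the chromatic roots of leaf-joined trees
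accumulate on the whole circle $|q-1| = \Lambda-1$.
None of these upper bounds is known to be sharp.
In the direction of positive $q$, the expected answer is as follows:

\begin{conjecture}[Sokal, see {\cite[Conjecture~21]{Jackson}}]
\label{conj_sokal}
If $G$ is a loopless graph of maximum degree $\Delta$,
then $P_G(q) \neq 0$ whenever $\Re q > \Delta$.
In particular, $P_G(q)>0$ for all real $q > \Delta$.
\end{conjecture}

\noindent
The half-plane statement is known to be false
with second-largest degree in place of maximum degree \cite{BHR}.

In this paper we find the sharp linear bounds,
real and complex, for a close relative of the chromatic polynomial.
Recall that the multivariate Tutte polynomial of $G=(V,E)$ is
\begin{equation}
   Z_G(q,\bv) \;=\; \sum_{A \subseteq E} q^{k(A)} \prod_{e \in A} v_e \;,
\label{def_Z}
\end{equation}
where $k(A)$ is the number of components of $(V,A)$,
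and that $P_G(q)$ is the case $v_e \equiv -1$.
The {\em spanning-forest polynomial}\/ is the acyclic part of this sum:
\begin{equation}
   f_G(q,\bv) \;=\;
   \sum_{\text{forests } A \subseteq E} q^{|V|-|A|} \prod_{e \in A} v_e
   \;=\; \lim_{t \to 0} \, t^{-|V|} Z_G(tq,t\bv) \;.
\label{def_f}
\end{equation}
We write $f_G(q)$ when $v_e \equiv -1$.
Up to a common prefactor, $P_G(q)$ and $f_G(q)$ are the values
$T_G(1-q,0)$ and $T_G(1-q,1)$ of the Tutte polynomial.
In statistical physics $f_G$ is the partition function of the
$q \to 0$ Potts model, or arboreal gas \cite{CJSSS,JSS}.
Jenssen, Patel and Regts \cite{JPR} proved that the roots of $f_G(q)$
have modulus at most twice the maximum degree.

By the {\em weighted degree}\/ of a vertex $x$ we mean $\sum_{e \ni x} |v_e|$.
Our main result is that the constant $2$ can be replaced by $1+o(1)$:

\begin{theorem}
\label{thm_main}
Let $G$ be a simple graph with edge weights $v_e \in [-1,0]$,
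in which all vertices but at most one have weighted degree at most $\Delta$,
where $\Delta>0$.
Then every root (real or complex) of $f_G(q,\bv)$ satisfies
\begin{equation}
   |q| \;<\; \Delta + 3|q|^{7/9} \;,
\label{eq_main}
\end{equation}
so that $|q| \le \Delta + O(\Delta^{7/9})$ as $\Delta \to \infty$.
For roots with $\Re q \ge 0$, the exponent $7/9$ can be replaced by $3/5$.
\end{theorem}

On the positive real axis there is no error term:

\begin{theorem}
\label{thm_real}
Let $G$ be a loopless graph with edge weights $v_e \le 0$,
in which all vertices but at most one have weighted degree at most $\Delta$.
Then $f_G(\Delta+t,\bv)$ has nonnegative coefficients as a polynomial in $t$.
In particular, $f_G(q,\bv)>0$ for all real $q > \Delta$.
\end{theorem}

\noindent
This is best possible, since two vertices joined by $\Delta$ parallel edges
have $f_G(q) = q(q-\Delta)$.
Thus the forest analogue of Conjecture~\ref{conj_sokal} holds exactly
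on the real axis, and asymptotically in the complex plane,
where the half-plane is enlarged to the exterior of a disc.

One usually needs special examples to show that a bound on roots is sharp.
Here any regular graph of large degree will do,
and Theorem~\ref{thm_main} forces nearly all of its roots onto a circle:

\begin{theorem}
\label{thm_circle}
Let $G_1,G_2,\ldots$ be connected simple regular graphs
whose degrees $\Delta_1,\Delta_2,\ldots$ tend to infinity.
Let $\mu_i$ be the uniform probability measure on the points $q/\Delta_i$,
where $q$ runs over the roots of $f_{G_i}(q)$ with multiplicity.
Then $\mu_i$ converges weakly to the measure
\begin{equation}
   d\nu \;=\; \frac{1+\cos\theta}{2\pi} \, d\theta
\end{equation}
on the unit circle $\{e^{i\theta}\}$.
\end{theorem}

\noindent
So complete graphs, hypercubes and graphs of large girth
all have the same limit, and no part of the circle $|q|=\Delta$
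can be shaved off in Theorem~\ref{thm_main}.
It follows that the arboreal gas has the same limiting free energy
on all these graphs (Corollary~\ref{cor_free}).

Our approach starts from a recursion that expresses $f_G$
as a monomer-dimer partition function,
with monomer weight $q - \deg(x)$, corrected by a sum over cycles.
The monomer-dimer part can be handled by the method of
Heilmann and Lieb \cite{HL}, and this is where the threshold $\Delta$ comes from.
The difficulty is the sum over cycles:
a term-by-term estimate is in general useless when $|q|$ is close to $\Delta$.
We control it by an $\ell^2$ bound on paths,
modelled on the Christoffel--Darboux identities of \cite{HL},
which is proved in the same induction as the nonvanishing.
A comparison between forests and the matching polynomial was used earlier,
at positive forest weights, by Bencs and Csikv\'ari \cite{BC},
who computed the free energy on regular graphs of large girth.

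We stress that these theorems concern $f_G$,
and that we do not prove Conjecture~\ref{conj_sokal} for $P_G$ itself.
There is a concrete obstacle.
Our inductions run over graphs with boundary conditions,
and for the chromatic polynomial the statement with boundary conditions is false.
If some vertices of $G$ are precoloured with colours from $\{1,\ldots,k\}$,
then the number of extensions to a proper $q$-colouring is,
for $q \ge k$, a polynomial in $q$, which we call the
{\em extension polynomial}\/.

\begin{theorem}
\label{thm_precoloured}
For every integer $\Delta \ge 29$ there is a graph of maximum degree $\Delta$,
with its vertices of degree $1$ precoloured using $8(\Delta-2)$ colours,
whose extension polynomial has a real root greater than $\Delta$.
\end{theorem}

The paper is organized as follows.
In Section~\ref{sec_forest} we introduce boundary conditions
and derive the recursion.
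In Section~\ref{sec_real} we prove Theorem~\ref{thm_real}.
In Section~\ref{sec_complex} we prove Theorem~\ref{thm_main}
(and the stronger Propositions~\ref{prop_away} and \ref{prop_near}).
In Section~\ref{sec_circle} we prove Theorem~\ref{thm_circle}.
In Appendix~\ref{app_precoloured} we prove Theorem~\ref{thm_precoloured}.

\section{The spanning-forest polynomial}  \label{sec_forest}

In this section we define the polynomials on which our inductions
will be carried out (Section~\ref{subsec_wired}),
and then prove the identity that relates them (Section~\ref{subsec_recursion}).

\subsection{Wired boundary conditions}  \label{subsec_wired}

Fix a finite loopless graph $G=(V,E)$ with weights $v_e \le 0$.
A forest uses at most one edge from each parallel class,
so parallel edges can be merged by adding their weights.
We therefore assume that $G$ is simple, and write
\begin{equation}
   a_{xy} \,=\,
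   \begin{cases} -v_e & \text{if $e=xy \in E$} \\ 0 & \text{otherwise}
   \end{cases}
   \qquad\qquad
   d_x \,=\, \sum_{y \in V} a_{xy} \;.
\end{equation}

For $U \subseteq V$, a {\em $U$-forest}\/ is a forest $A \subseteq E$
such that each component of $(V,A)$ contains at most one vertex outside $U$.
In other words, $A$ remains acyclic when the vertices outside $U$
are identified.  Put
\begin{equation}
   F(U) \;=\; \sum_{\text{$U$-forests } A} q^{|U|-|A|} \prod_{e \in A} v_e \;.
\label{def_F}
\end{equation}
The exponent $|U|-|A|$ is the number of components that lie entirely in $U$.
So $F(U)$ is a monic polynomial in $q$ of degree $|U|$, and $F(\emptyset)=1$.
We abbreviate $U \setminus \{x\}$ to $U-x$.
For any vertex $o$, every forest is a $(V-o)$-forest, and hence
\begin{equation}
   f_G(q,\bv) \;=\; q \, F(V-o) \;.
\label{eq_root}
\end{equation}
In Sections~\ref{sec_real} and \ref{sec_complex} we shall take $o$
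to be a vertex of largest weighted degree and set $W = V-o$.
Then $d_x \le \Delta$ for all $x \in W$,
and it suffices to study $F(U)$ for $U \subseteq W$.

\begin{lemma}
\label{lem_derivative}
For every $U \subseteq V$,
\begin{equation}
   \frac{d}{dq} F(U) \;=\;
   \sum_{x \in U} F(U-x) \,+\, \sum_{\{x,y\} \subseteq U} a_{xy} \, F(U-x-y) \;.
\end{equation}
\end{lemma}

\begin{proof}
The derivative is the sum of $q^{|U|-|A|-1} \prod_{e \in A} v_e$
over all pairs $(A,T)$, where $A$ is a $U$-forest
and $T$ is one of its components lying in $U$.
Multiply each term by $1 = |V(T)| - |E(T)|$.
The pairs with $x \in V(T)$ correspond to the $(U-x)$-forests,
and contribute $F(U-x)$.
The pairs with $e=xy \in E(T)$ correspond, by deleting $e$,
to the $(U-x-y)$-forests, and contribute $-v_e F(U-x-y)$.
\end{proof}

\subsection{Monomers, dimers and cycles}  \label{subsec_recursion}

For $x \in U$, let $\scrp(U,x)$ be the set of paths $P=(x_1,\ldots,x_j)$
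with $j \ge 1$ distinct vertices, all in $U$, and with $x_1=x$.
We write $|P|=j$ for the number of {\em vertices}\/,
$t(P)=x_j$ for the last one, and $a(P) = \prod_{i<j} a_{x_i x_{i+1}}$.
For a function $\beta$ on $V$, define
\begin{equation}
   S(U,x;\beta) \;=\;
   \sum_{P \in \scrp(U,x)} (-1)^{|P|} \, a(P) \, \beta(t(P)) \,
      F(U \setminus P) \;.
\label{def_S}
\end{equation}
This is linear in $\beta$.
We shall use the two nonnegative functions
\begin{equation}
   b_U(y) \,=\, \sum_{z \notin U} a_{yz}
   \qquad\text{and}\qquad
   a_x(y) \,=\, a_{xy} \;,
\end{equation}
which satisfy $b_{U-x} = b_U + a_x$ for $x \in U$.

\begin{proposition}
\label{prop_recursion}
For $x \in U \subseteq V$,
\begin{equation}
   F(U) \;=\; (q-d_x) \, F(U-x) \,+\,
   \sum_{y \in U-x} a_{xy} \bigl[ \, q F(U-x-y) + S(U-x,y;a_x) \, \bigr] \;.
\label{eq_recursion}
\end{equation}
\end{proposition}

\begin{proof}
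We first show that
\begin{equation}
   F(U) \;=\; q F(U-x) \,+\, S(U,x;b_U) \;.
\label{eq_paths}
\end{equation}
The $U$-forests in which the component of $x$ lies in $U$
are exactly the $(U-x)$-forests, and they contribute $qF(U-x)$.
Any other $U$-forest contains a unique path from $x$ to $V \setminus U$.
It consists of some $P \in \scrp(U,x)$ followed by an edge
from $t(P)$ to $V \setminus U$.
Deleting these $|P|$ edges leaves a $(U \setminus P)$-forest;
and conversely, adding them to any $(U \setminus P)$-forest gives a $U$-forest.
This proves \eqref{eq_paths}.

Now split each path at its first vertex:
\begin{equation}
   S(U,x;b_U) \;=\; -\, b_U(x) F(U-x)
      \,-\, \sum_{y \in U-x} a_{xy} \, S(U-x,y;b_U) \;.
\label{eq_split}
\end{equation}
Since $b_U = b_{U-x} - a_x$,
we can apply \eqref{eq_paths} to the pair $(U-x,y)$ to get
\begin{equation}
   S(U-x,y;b_U) \;=\; F(U-x) \,-\, qF(U-x-y) \,-\, S(U-x,y;a_x) \;.
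\label{eq_again}
\end{equation}
Insert \eqref{eq_split} and \eqref{eq_again} into \eqref{eq_paths},
and use $b_U(x) + \sum_{y \in U-x} a_{xy} = d_x$.
\end{proof}

{\bf Remark.}
Without the terms $S(U-x,y;a_x)$, equation \eqref{eq_recursion}
would be the recursion for a monomer-dimer system
with monomer weights $q-d_x$ and dimer weights $q a_{xy}$.
Those terms run over paths that start and end at neighbours of $x$,
that is, over cycles through $x$ (including an edge traversed twice).
The same three kinds of terms appear in the fermionic representation
of spanning forests \cite{CJSSS}.

\section{Real roots}  \label{sec_real}

The negative terms in \eqref{eq_recursion} come from paths
with an odd number of vertices.  So let us define
\begin{equation}
   N(U,x;\beta) \;=\;
   \sum_{\substack{P \in \scrp(U,x) \\ |P| \text{ odd}}}
      a(P) \, \beta(t(P)) \, F(U \setminus P) \;.
\end{equation}
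The following lemma says that the dimer terms outweigh them.
Its form is suggested by loop-erased random walk \cite{Wilson}:
part (a) plays the role of the statement that an exit probability is at most $1$.

\begin{lemma}
\label{lem_real}
Let $q \ge \Delta$ be real.
Then for all $U \subseteq W$ we have $F(U) \ge 0$, and for all $x \in U$:
\begin{itemize}
\item[(a)] $N(U,x;b_U) \;\le\; d_x \, F(U-x)$.
\item[(b)] $\displaystyle F(U) \;\ge\; (q-d_x) F(U-x)
            \,+\, \sum_{y \in U-x} a_{xy} \, N(U-x,y;b_U)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $F(\emptyset)=1$.
Assume the lemma for all proper subsets of $U$.

(a) Splitting off the first two vertices of each path with $|P| \ge 3$, we have
\begin{equation}
   N(U,x;b_U) \;=\; b_U(x) F(U-x) \,+\,
   \sum_{y \in U-x} a_{xy} \sum_{z \in U-x-y} a_{yz} \, N(U-x-y,z;b_U) \;.
\end{equation}
Since $b_U \le b_{U-x}$ and $q \ge d_y$, part (b) for the pair $(U-x,y)$
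shows that the sum over $z$ is at most $F(U-x)$.  This gives (a).

(b) Dropping the nonnegative terms in \eqref{def_S} gives
$S(U-x,y;a_x) \ge -N(U-x,y;a_x)$.
On the other hand, part (a) for the pair $(U-x,y)$ gives
\begin{equation}
   q F(U-x-y) \;\ge\; N(U-x,y;b_U) \,+\, N(U-x,y;a_x) \;.
\end{equation}
Inserting these two inequalities into \eqref{eq_recursion} proves (b),
and (b) implies $F(U) \ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_real}]
By Lemma~\ref{lem_derivative}, every derivative of $F(W)$
is a nonnegative linear combination of the polynomials $F(U)$
with $U \subseteq W$.
By Lemma~\ref{lem_real} these are all nonnegative at $q=\Delta$.
So $F(W)$ has nonnegative coefficients in powers of $q-\Delta$,
and by \eqref{eq_root} so does $f_G(q,\bv)$.
Since $f_G$ is monic, it is strictly positive for $q>\Delta$.
\end{proof}

{\bf Remark.}
The second-largest weighted degree cannot be replaced
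in Theorem~\ref{thm_real} by the weighted maxmaxflow.
Take an even cycle with $n-1$ edges of weight $-1$
and one edge of weight $-\delta$, where $0<\delta<1$.
Its weighted maxmaxflow is $1+\delta$ \cite{JS}, while
$f_G(q,\bv) = (q-1)^{n-1}(q-\delta) - \delta$
has a real root that tends to $2$ as $n \to \infty$.
We do not know whether Theorems~\ref{thm_main} and \ref{thm_real}
hold with maxmaxflow for unweighted simple graphs.

\section{Complex roots}  \label{sec_complex}

Throughout this section we assume the hypotheses of Theorem~\ref{thm_main},
so that $0 \le a_{xy} \le 1$.
We fix a complex number $q$ with $|q| > \Delta$ and write
\begin{equation}
   q \,=\, |q| \, e^{2i\vartheta} \quad (|\vartheta| \le \pi/2) \,, \qquad
   c \,=\, \cos\vartheta \,, \qquad
   \eps \,=\, 1 - \frac{\Delta}{|q|} \;.
\end{equation}
After rewriting the recursion in terms of ratios (Section~\ref{subsec_ratios}),
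we shall confine these ratios to a half-plane when $c$ is not too small
(Section~\ref{subsec_away}), and to a disc when it is
(Section~\ref{subsec_near}).

\subsection{The recursion for ratios}  \label{subsec_ratios}

Let $x \in U \subseteq W$,
and suppose that $F(U') \neq 0$ for all proper subsets $U'$ of $U$.
Define
\begin{equation}
   R(U,x) \;=\; \frac{F(U)}{q \, F(U-x)} \;.
\end{equation}
Our task is to show that $R(U,x) \neq 0$.
Dividing \eqref{eq_recursion} by $qF(U-x)$ gives
\begin{equation}
   R(U,x) \;=\; 1 \,-\, \frac{d_x}{q}
      \,+\, \frac{1}{q} \sum_{y \in U-x} \frac{a_{xy}}{R(U-x,y)}
      \,+\, \frac{C(U,x)}{q} \;,
\label{eq_ratio}
\end{equation}
where $C(U,x) = \sum_{y \in U-x} a_{xy} S(U-x,y;a_x)/F(U-x)$
is the contribution of the cycles.
Since $a_x \le 1$, it satisfies
\begin{equation}
   |C(U,x)| \;\le\; \sum_{y \in U-x} \; \sum_{P \in \scrp(U-x,y)}
      a_{xy} \, a(P) \,
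      \left| \frac{F((U-x) \setminus P)}{F(U-x)} \right| \;.
\label{eq_cycles}
\end{equation}
Finally, since all the vertices in $W$ have weighted degree at most $\Delta$,
we have for each $j \ge 1$
\begin{equation}
   \sum_{y \in U-x} \; \sum_{\substack{P \in \scrp(U-x,y) \\ |P|=j}}
      a_{xy} \, a(P) \;\le\; \Delta^j \;.
\label{eq_count}
\end{equation}

\subsection{Away from the negative real axis}  \label{subsec_away}

\begin{proposition}
\label{prop_away}
If $c^2 \eps^{5/2} |q| \ge 4$, then $F(U) \neq 0$ for all $U \subseteq W$.
\end{proposition}

\begin{proof}
Put $\kappa = c\eps/2$, so that the hypothesis reads
$\kappa^2 \eps^{1/2} |q| \ge 1$.
Whenever $F$ is nonzero on $U$ and all its subsets, define for $x \in U$
\begin{equation}
   h(U,x) \,=\, \frac{e^{-i\vartheta}}{R(U,x)} \;, \qquad
   Q(U,x) \,=\, \sum_{P \in \scrp(U,x)} a(P) \, |q|^{|P|}
      \left| \frac{F(U \setminus P)}{F(U)} \right|^2 .
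\end{equation}
We shall prove by induction on $|U|$ that $F(U) \neq 0$
and that, for all $x \in U$,
\begin{equation}
   0 \;\le\; \kappa \, |q| \, Q(U,x) \;\le\; \Re h(U,x) \;\le\; 1/\kappa \;.
\label{eq_induction}
\end{equation}
There is nothing to prove for $U=\emptyset$.
So assume the claim for all proper subsets of $U$, and let $x \in U$.

We begin with the cycles.
In \eqref{eq_cycles}, multiply and divide each term by $|q|^{|P|/2}$
and apply the Cauchy--Schwarz inequality.
Using \eqref{eq_count} and then \eqref{eq_induction}, we obtain
\begin{equation}
   |C(U,x)|^2 \;\le\;
   \Biggl( \sum_{y \in U-x} a_{xy} \, Q(U-x,y) \Biggr)
   \Biggl( \sum_{j \ge 1} \frac{\Delta^j}{|q|^j} \Biggr)
   \;\le\; \frac{\Delta}{\kappa^2 |q|} \cdot \frac{1}{\eps}
   \;\le\; \frac{1}{\kappa^2 \eps} \;.
\end{equation}
By hypothesis, this implies $|C(U,x)| \le \kappa |q|$.

Next we multiply \eqref{eq_ratio} by $e^{i\vartheta}$:
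\begin{equation}
   e^{i\vartheta} R(U,x) \;=\;
   e^{i\vartheta} \,-\, \frac{d_x}{|q|} \, e^{-i\vartheta}
   \,+\, \frac{1}{|q|} \sum_{y \in U-x} a_{xy} \, h(U-x,y)
   \,+\, \frac{e^{i\vartheta} C(U,x)}{q} \;.
\end{equation}
The first two terms together have real part
$c(1-d_x/|q|) \ge 2\kappa$,
and the last term has modulus at most $\kappa$.  Hence
\begin{equation}
   \Re \bigl[ e^{i\vartheta} R(U,x) \bigr] \;\ge\;
   \kappa \,+\, \frac{1}{|q|} \sum_{y \in U-x} a_{xy} \Re h(U-x,y)
   \;\ge\; \kappa \Biggl( 1 + \sum_{y \in U-x} a_{xy} \, Q(U-x,y) \Biggr) .
\label{eq_halfplane}
\end{equation}
In particular $R(U,x) \neq 0$, so that $F(U) \neq 0$;
and $|h(U,x)| \le 1/\kappa$, which is the last inequality
in \eqref{eq_induction}.

For the middle inequality, note that $|F(U-x)/F(U)| = |h(U,x)|/|q|$.
Splitting each path at its first vertex therefore gives
\begin{equation}
   Q(U,x) \;=\; \frac{|h(U,x)|^2}{|q|}
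      \Biggl( 1 + \sum_{y \in U-x} a_{xy} \, Q(U-x,y) \Biggr) \;.
\end{equation}
The left-hand side of \eqref{eq_halfplane} is $\Re [1/h(U,x)]$,
and $|h|^2 \Re(1/h) = \Re h$.
So multiplying \eqref{eq_halfplane} by $|h(U,x)|^2$
yields $\Re h(U,x) \ge \kappa |q| \, Q(U,x)$, as required.
\end{proof}

{\bf Remark.}
The pointwise bound $|h| \le 1/\kappa$ alone would give
$|C| \le \sum_j (\Delta/\kappa|q|)^j$, which diverges when $\eps$ is small.
The gain in \eqref{eq_induction} comes from the fact that a ratio can be large
only when the ratios at the next step have small real part on average.

\subsection{Near the negative real axis}  \label{subsec_near}

\begin{proposition}
\label{prop_near}
If $c \le \eps/4$ and $\eps^3 |q| \ge 11$,
then $F(U) \neq 0$ for all $U \subseteq W$.
\end{proposition}

\begin{proof}
Put $\omega = \Delta/q$ and $r = |\omega|^{1/2}$, so that $r^2 = 1-\eps$.
We shall prove by induction on $|U|$ that $|R(U,x)| \ge r$ for all $x \in U$.

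By the inductive hypothesis, the ratio in \eqref{eq_cycles}
has modulus at most $(r|q|)^{-|P|}$.  So \eqref{eq_count} gives
\begin{equation}
   |C(U,x)| \;\le\; \sum_{j \ge 1} r^j \;=\; \frac{r(1+r)}{\eps}
   \;\le\; \frac{2}{\eps} \;.
\end{equation}
Now rewrite \eqref{eq_ratio} as
\begin{equation}
   R(U,x) \;=\; 1 - \omega \,+\, \frac{1}{q}
   \Biggl[ \Delta - d_x + \sum_{y \in U-x} \frac{a_{xy}}{R(U-x,y)} \Biggr]
   \,+\, \frac{C(U,x)}{q} \;.
\end{equation}
The bracket has modulus at most $\Delta - d_x + d_x/r \le \Delta/r$.  Therefore
\begin{equation}
   |R(U,x)| \;\ge\; |1-\omega| \,-\, r \,-\, \frac{2}{\eps|q|} \;.
\label{eq_disc}
\end{equation}
Since $|1-\omega|^2 = (1+r^2)^2 - 4r^2c^2$ and $|1-\omega|+2r \le 4$, we have
\begin{equation}
   |1-\omega| - 2r \;=\; \frac{\eps^2 - 4r^2c^2}{|1-\omega|+2r}
   \;\ge\; \frac{3\eps^2}{16} \;\ge\; \frac{2}{\eps|q|} \;.
\end{equation}
Together with \eqref{eq_disc} this gives $|R(U,x)| \ge r$.
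\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $|q| \ge \Delta + 3|q|^{7/9}$.
Then $\eps^{9/2}|q| \ge 3^{9/2} > 64$.
If $c \ge \eps/4$, Proposition~\ref{prop_away} applies.
If $c < \eps/4$, Proposition~\ref{prop_near} applies,
because $\eps^3 \ge \eps^{9/2}$.
In either case $f_G(q,\bv) = qF(W) \neq 0$.

Suppose instead that $\Re q \ge 0$ and $|q| \ge \Delta + 3|q|^{3/5}$.
Then $c^2 \ge 1/2$ and $\eps^{5/2}|q| \ge 3^{5/2} > 8$,
so Proposition~\ref{prop_away} applies.
\end{proof}

\section{The circle law for regular graphs}  \label{sec_circle}

If $G$ is connected, then $q=0$ is a simple root of $f_G(q)$,
and the product of the other roots is the number $\tau(G)$ of spanning trees.
For regular graphs of large degree this product is
as large as Theorem~\ref{thm_main} permits:

\begin{theorem}[Alon \cite{Alon}]
\label{thm_alon}
There is a function $\eta(\Delta)$, tending to $0$ as $\Delta \to \infty$,
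such that every connected simple $\Delta$-regular graph $G$ on $n$ vertices
satisfies $\tau(G) \ge [(1-\eta(\Delta))\Delta]^n$.
\end{theorem}

This will locate the moduli of the roots.
Their arguments are then determined by the power sums:

\begin{lemma}
\label{lem_moments}
Let $G$ be a simple $\Delta$-regular graph on $n$ vertices,
and let $q_1,\ldots,q_n$ be the roots of $f_G(q)$.
Then $\sum_i q_i = n\Delta/2$;
and for each $k \ge 2$ we have $|\sum_i q_i^k| \le M_k \, n \Delta^{k-1}$,
where $M_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $\Phi = \sum_{\text{forests } A} \prod_{e \in A} w_e$,
and regard $\log\Phi$ as a formal power series in the $w_e$.
For $B \subseteq E$, let $L_B$ be the sum of those terms of $\log\Phi$
in which exactly the variables $\{w_e\}_{e \in B}$ occur.
Then $L_B$ depends only on the subgraph formed by $B$.
It vanishes if that subgraph has more than one block,
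because $\Phi$ factorizes over blocks;
and $L_{\{e\}} = \log(1+w_e)$.

Now set all $w_e = -1/q$.
Then $\Phi = q^{-n} f_G(q)$,
so the coefficient of $q^{-k}$ in $\log\Phi$ is $-\frac{1}{k}\sum_i q_i^k$.
The single edges contribute $|E| = n\Delta/2$ to $\sum_i q_i^k$.
All other contributions come from $2$-connected subgraphs
with at most $k$ edges, and each of them is bounded in terms of $k$.
There are no such subgraphs when $k=1$.
In general they are connected and have at most $k$ vertices,
so their number is at most $n\Delta^{k-1}$ times a function of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_circle}]
We suppress the index on $G$ and $\Delta$;
note that the number of vertices $n$ exceeds $\Delta$ and so tends to infinity.
Let $z_1,\ldots,z_{n-1}$ be the nonzero roots divided by $\Delta$.
Theorems~\ref{thm_main} and \ref{thm_alon} give, respectively,
\begin{equation}
   \max_j \, \log|z_j| \;\le\; o(1)
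   \qquad\text{and}\qquad
   \frac{1}{n} \sum_j \log|z_j| \;\ge\; -o(1) \;.
\end{equation}
Hence the measures $\mu_i$ are supported in a common compact set,
and for each $\delta>0$ the proportion of the $z_j$ with $|z_j| \le 1-\delta$
tends to $0$.
So every subsequential weak limit $\mu$ is supported on the unit circle.
By Lemma~\ref{lem_moments},
\begin{equation}
   \int z \, d\mu \,=\, \frac12
   \qquad\text{and}\qquad
   \int z^k \, d\mu \,=\, 0 \quad \text{for $k \ge 2$} \;.
\end{equation}
A probability measure on the circle is determined by these Fourier coefficients,
and they are those of $\nu$.  Therefore $\mu=\nu$.
\end{proof}

The arboreal gas with positive edge weight $\beta/\Delta$
corresponds to $q = -\Delta/\beta$.
Its free energy per vertex is
\begin{equation}
   \varphi_G(\beta) \;=\;
   \frac{1}{|V|} \log \sum_{\text{forests } A} (\beta/\Delta)^{|A|} \;.
\end{equation}

\begin{corollary}
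\label{cor_free}
For $G_1,G_2,\ldots$ as in Theorem~\ref{thm_circle} and every $\beta>0$,
\begin{equation}
   \lim_{i \to \infty} \varphi_{G_i}(\beta) \;=\; \varphi(\beta) \;:=\;
   \begin{cases}
      \beta/2 & \text{if $\beta \le 1$} \\[1mm]
      \log\beta + 1/(2\beta) & \text{if $\beta \ge 1$.}
   \end{cases}
\end{equation}
\end{corollary}

\begin{proof}
We have $\varphi_{G_i}(\beta) = \int \log|1+\beta z| \, d\mu_i(z)$,
and expanding the logarithm shows that
$\int \log|1+\beta z| \, d\nu(z) = \varphi(\beta)$ for $\beta \neq 1$.
For a compact interval $I \subset (0,\infty)$, the function
$z \mapsto \int_I \log|1+\beta z| \, d\beta$ is continuous.
So Theorem~\ref{thm_circle} gives
$\int_I \varphi_{G_i} \to \int_I \varphi$ for every such $I$.
Since each $\varphi_{G_i}$ is increasing and $\varphi$ is continuous,
pointwise convergence follows.
\end{proof}

{\bf Remark.}
The density of $\nu$ vanishes quadratically where the circle
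crosses the negative real axis,
and accordingly $\varphi$ has a third-order singularity at $\beta=1$.
At this point the mean number of edges is asymptotically $|V|/2$,
which on the complete graph is the threshold for a giant tree \cite{LP}.
For graphs of large girth, Corollary~\ref{cor_free} is the
large-degree limit of the formula in \cite{BC}.

\appendix
\section{Chromatic roots of precoloured graphs}  \label{app_precoloured}

Lemma~\ref{lem_real} holds whatever the set of boundary vertices may be.
In this appendix we show that it has no counterpart for colourings.

\begin{proof}[Proof of Theorem~\ref{thm_precoloured}]
Take $K_{17}$ on the vertex set $\mathbb{Z}_{17}$.
Its edges split into eight Hamiltonian cycles $H_1,\ldots,H_8$,
where $H_j$ consists of the edges $\{x,x+j\}$.
Put $k = 8(\Delta-2)$,
and split the colours $1,\ldots,k$ into sets $D_1,\ldots,D_8$ of size $\Delta-2$.
For $e \in H_j$ write $D(e)=D_j$.

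Subdivide each edge $e$ by a new vertex,
and attach to that vertex $\Delta-2$ leaves
precoloured with the colours of $D(e)$.
Attach $\Delta-16$ leaves to each of the $17$ original vertices,
and precolour them from $\{1,\ldots,k\}$ so that every colour occurs.
This is possible because $17(\Delta-16) \ge k$ when $\Delta \ge 29$.
The resulting graph has maximum degree $\Delta$.
Let $p(q)$ be its extension polynomial.

For integers $q \ge k$, summing over the subdivision vertices gives
\begin{equation}
   p(q) \;=\; \sum_{\sigma} \; \prod_{e=xy}
      \Bigl( q - \Delta + 2 -
             \bigl| \{\sigma(x),\sigma(y)\} \setminus D(e) \bigr| \Bigr) \;,
\label{eq_extension}
\end{equation}
where $\sigma \colon \mathbb{Z}_{17} \to \{1,\ldots,q\}$
runs over the maps that give each vertex a colour not used on its leaves.
Group together the maps that differ by a permutation of the colours above $k$.
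A group using $j$ such colours has $(q-k)(q-k-1)\cdots(q-k-j+1)$ members.
This turns \eqref{eq_extension} into a polynomial identity,
in which we may set $q=\Delta$.
The factor for an edge $e=xy$ with $\sigma(x) \neq \sigma(y)$ then vanishes
unless $\sigma(x)$ or $\sigma(y)$ belongs to $D(e)$;
let us call $e$ {\em excused}\/ if one of them does.

Suppose that $\sigma$ is not constant.
Fix a largest colour class, and let $s \ge 1$ be the number of vertices outside it.
Each of these lies in a class of size at most $8$,
and so meets at least $9$ bichromatic edges.
Hence there are at least $9s/2$ bichromatic edges.
On the other hand, each colour belongs to $D(e)$
for the edges of at most one Hamiltonian cycle.
So each of the $s$ vertices meets at most two edges excused by its own colour,
and at most two excused by the colour of the largest class.
Every excused edge is of one of these two kinds,
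so there are at most $4s < 9s/2$ of them.
The term of $\sigma$ therefore vanishes.

A constant $\sigma$ cannot use any of the colours $1,\ldots,k$,
since each of them is forbidden at some vertex.
This leaves a single group, with $j=1$ and with all factors equal to $1$.  Thus
\begin{equation}
   p(\Delta) \;=\; \Delta - k \;=\; 16 - 7\Delta \;<\; 0 \;.
\end{equation}
Since $p(q)>0$ for large integers $q$,
there is a real root greater than $\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, The number of spanning trees in regular graphs,
{\em Random Structures Algorithms}\/ {\bf 1} (1990), 175--181.

\bibitem{BC}
F.~Bencs and P.~Csikv\'ari, Evaluations of Tutte polynomials of regular graphs,
{\em J. Combin. Theory Ser. B}\/ {\bf 157} (2022), 500--523.

\bibitem{BHR}
F.~Bencs, J.~Huizinga and G.~Regts,
On the location of chromatic zeros of series-parallel graphs,
{\em Electron. J. Combin.}\/ {\bf 30}(3) (2023).

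\bibitem{BR}
F.~Bencs and G.~Regts,
Improved bounds on the zeros of the chromatic polynomial of graphs
and claw-free graphs, arXiv:2505.04366.

\bibitem{CJSSS}
S.~Caracciolo, J.L.~Jacobsen, H.~Saleur, A.D.~Sokal and A.~Sportiello,
Fermionic field theory for trees and forests,
{\em Phys. Rev. Lett.}\/ {\bf 93} (2004), 080601.

\bibitem{FP}
R.~Fern\'andez and A.~Procacci,
Regions without complex zeros for chromatic polynomials on graphs
with bounded degree,
{\em Combin. Probab. Comput.}\/ {\bf 17} (2008), 225--238.

\bibitem{HL}
O.J.~Heilmann and E.H.~Lieb, Theory of monomer-dimer systems,
{\em Comm. Math. Phys.}\/ {\bf 25} (1972), 190--232.

\bibitem{Jackson}
B.~Jackson, Zeros of chromatic and flow polynomials of graphs,
{\em J. Geom.}\/ {\bf 76} (2003), 95--109.

\bibitem{JS}
B.~Jackson and A.D.~Sokal, Maxmaxflow and counting subgraphs,
{\em Electron. J. Combin.}\/ {\bf 17} (2010), \#R99.

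\bibitem{JSS}
J.L.~Jacobsen, J.~Salas and A.D.~Sokal,
Spanning forests and the $q$-state Potts model in the limit $q \to 0$,
{\em J. Stat. Phys.}\/ {\bf 119} (2005), 1153--1281.

\bibitem{JPR}
M.~Jenssen, V.~Patel and G.~Regts,
Improved bounds for the zeros of the chromatic polynomial
via Whitney's Broken Circuit Theorem,
{\em J. Combin. Theory Ser. B}\/ {\bf 169} (2024), 233--252.

\bibitem{LP}
T.~{\L}uczak and B.~Pittel, Components of random forests,
{\em Combin. Probab. Comput.}\/ {\bf 1} (1992), 35--52.

\bibitem{RS}
G.F.~Royle and A.D.~Sokal,
Linear bound in terms of maxmaxflow for the chromatic roots
of series-parallel graphs,
{\em SIAM J. Discrete Math.}\/ {\bf 29} (2015), 2117--2159.

\bibitem{Sokal_bounds}
A.D.~Sokal,
Bounds on the complex zeros of (di)chromatic polynomials
and Potts-model partition functions,
{\em Combin. Probab. Comput.}\/ {\bf 10} (2001), 41--77.

\bibitem{Sokal_survey}
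A.D.~Sokal,
The multivariate Tutte polynomial (alias Potts model) for graphs and matroids,
in {\em Surveys in Combinatorics 2005}\/,
Cambridge University Press, 2005, pp.~173--226.

\bibitem{Wilson}
D.B.~Wilson,
Generating random spanning trees more quickly than the cover time,
in {\em Proc. 28th ACM Symposium on the Theory of Computing}\/,
1996, pp.~296--303.

\end{thebibliography}

\end{document}
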